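\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defi}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}^2}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dt}{\partial_t}
\newcommand{\leps}{|\log\eps|}
\newcommand{\Er}{\mathcal{E}_\eps}
\newcommand{\Id}{\mathbb{I}_2}
\newcommand{\CGL}{$\mathrm{(CGL)}_\eps$}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Motion of complex Ginzburg-Landau vortices]{A short proof of the motion law for complex Ginzburg-Landau vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of Miot's theorem on the motion of well-prepared
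vortices for a complex Ginzburg-Landau equation in the plane. The
motion law follows from one integral inequality for the excess energy
and from three classical static estimates.

\medskip
\noindent\emph{Mathematics Subject Classification:} 35B25, 35B40, 35Q56.\\
\emph{Keywords:} Ginzburg-Landau vortices, mixed flow, modulated energy.
\end{abstract}

\maketitle

\section{Introduction}

We consider the complex Ginzburg-Landau equation
\begin{equation*}
(k_\eps+\ii)\,\dt u_\eps=\Delta u_\eps+\frac1{\eps^2}u_\eps(1-|u_\eps|^2),
\qquad k_\eps=\frac{\delta}{\leps},
\tag*{\CGL}
\end{equation*}
for $u_\eps:\mathbb{R}_+\times\R\to\mathbb{C}$, where $\delta>0$ is fixed
and $\eps\in(0,1)$ tends to zero. With this choice of $k_\eps$, damping
and dispersion move the vortices at comparable speeds. Fix degrees
$d_1,\dots,d_l\in\{\pm1\}$ and let $d=\sum d_i$. The model of a field with
vortices at distinct points $a=(a_1,\dots,a_l)$ is
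\[
u^*_{\eps,a}=u^*_a\prod_{i=1}^l f\Big(\frac{|x-a_i|}{\eps}\Big),
\qquad u_a^*=\prod_{i=1}^l\Big(\frac{x-a_i}{|x-a_i|}\Big)^{d_i}.
\]
Here $f$ is the profile of the radial vortex: it solves
$f''+f'/s-f/s^2+f(1-f^2)=0$ with $f(0)=0$ and $f(\infty)=1$. One has
$0\le f\le1$, and $1-f=O(s^{-2})$, $f'=O(s^{-3})$ at infinity \cite{CEQ,HH}.
Vortices are detected by the energy density and the Jacobian,
\[
e_\eps(u)=\frac{|\nabla u|^2}{2}+V(u),\quad
V(u)=\frac{(1-|u|^2)^2}{4\eps^2},\qquad Ju=\det\nabla u .
\]
We write $E_\eps(u,\Omega)=\int_\Omega e_\eps(u)$.

The limiting motion of the vortices was found by Miot \cite{Mi} in the
plane and, independently, by Kurzke, Melcher, Moser and Spirn
\cite{KMMS} in bounded domains. For the case $\delta=0$ see
\cite{CJ,LX,JSp2,BJS}. The proof in \cite{Mi} first extracts Lipschitz
vortex paths by compactness, on a short time interval. It then
identifies the weak limit of the current, bounds the dissipation from
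below with the product estimate of Sandier and Serfaty \cite{SS}, and
compares the velocities of the paths with the expected ones. It also
relies on the coercivity theorem of \cite{BJS}, on Almeida's topological
sectors \cite{A} and on refined localization estimates. Our purpose is to
prove the same theorem in a shorter and more direct way.

\subsection{Renormalized energy and the Cauchy problem}

The setting is that of \cite{BS,BJS,Mi}. Let $U_d$ be a smooth map equal
to $(x/|x|)^d$ outside $B(1)$. Let $\mathcal V$ be the set of
$U\in L^\infty(\R,\mathbb C)$ such that $1-|U|^2$, $\nabla|U|$ and all
derivatives of $U$ of order at least two are in $L^2$. The class $[U_d]$
consists of the $U\in\mathcal V$ of degree $d$ at infinity with
$|\nabla U|^2-|\nabla U_d|^2\in L^1$. It contains the maps $u^*_{\eps,a}$.
On $[U_d]+H^1(\R)$ the renormalized energy
\[
\Er(u)=\lim_{L\to\infty}\int_{B(L)}\Big(e_\eps(u)-\frac{|\nabla U_d|^2}{2}\Big)
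\]
is finite. The solutions under study are defined by the following
well-posedness statement, which is all that we take from \cite{Mi}.

\begin{thm}[\cite{Mi}]\label{cauchy}
For $u^0\in[U_d]+H^1(\R)$, equation \CGL{} has a unique solution
$u\in u^0+C^0(\mathbb R_+,H^1(\R))$ with $u(0)=u^0$. It is smooth for
$t>0$, and
\begin{equation}\label{diss}
\Er(u(t))+k_\eps\int_0^t\!\!\int|\dt u|^2=\Er(u^0).
\end{equation}
\end{thm}

\subsection{Statement of the result}

Let $A_n=B(2^{n+1})\setminus B(2^n)$, and let $\|\cdot\|_\Omega$ be the
norm of $W^{1,\infty}_0(\Omega)^*$.

\begin{defi}
A family $(u_\eps)_{0<\eps<1}$ in $[U_d]+H^1(\R)$ is well-prepared with
respect to $(a_i,d_i)$ if, for some $n_0$ with $2^{n_0}>\max|a_i|$ and some
$K_0>0$,
\begin{gather}
\lim_{\eps\to0}\Big\|Ju_\eps-\pi\sum_id_i\delta_{a_i}\Big\|_{B(2^{n_0})}=0,
\tag{WP$_1$}\label{W1}\\
E_\eps(u_\eps,A_n)\le K_0\quad\text{for all }n\ge n_0\text{ and }0<\eps<1,
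\tag{WP$_2$}\label{W2}\\
\lim_{\eps\to0}\big(\Er(u_\eps)-\Er(u^*_{\eps,a})\big)=0.
\tag{WP$_3$}\label{W3}
\end{gather}
\end{defi}

Let $W(a)=-\pi\sum_{i\ne m}d_id_m\log|a_i-a_m|$, the sum being over
ordered pairs, and let $\mathbb J_2x=x^\perp=(-x_2,x_1)$.

\begin{thm}\label{main}
Let $(u^0_\eps)$ be well-prepared with respect to $(a^0_i,d_i)$, and let
$u_\eps$ be the solution of \CGL{} with initial datum $u_\eps^0$. Let
$a(t)$, $0\le t<T^*$, be the maximal solution of
\begin{equation}\label{ode0}
\pi\dot a_i=\frac{-d_i}{1+\delta^2}\,(\delta d_i\Id-\mathbb J_2)\nabla_{a_i}W(a),
\qquad a_i(0)=a_i^0 .
\end{equation}
Then $(u_\eps(t))_{0<\eps<1}$ is well-prepared with respect to
$(a_i(t),d_i)$ for every $t\in[0,T^*)$.
\end{thm}

We shall use \eqref{ode0} in the equivalent form
\begin{equation}\label{ode}
\pi(\delta\dot a_i+d_i\dot a_i^\perp)=-\nabla_{a_i}W(a).
\end{equation}

The idea is to add to the energy a moment of the Jacobian and a moment of
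the energy density, both centered at $a_i(t)$. They are chosen so that,
near $a_i(t)$, the dissipation becomes the square
$k_\eps|\dt u+\dot a_i\cdot\nabla u|^2$. This leaves one free vector $p_i$
per vortex. Discarding the square gives an inequality that holds for every
$p$ (Proposition~\ref{key}). For a suitable $p$, its left-hand side
controls both the displacement of the vortices and the energy of the
perturbation, and Gronwall's lemma concludes. Thus no limiting paths are
constructed, the product estimate is not used, and any interval
$[0,T]\subset[0,T^*)$ is treated at once. The coercivity that we need is
proved in Sections~\ref{ren} and~\ref{coer} by completing another square.
Apart from Theorem~\ref{cauchy} and the properties of $f$, the only results
quoted are the static estimates of Theorem~\ref{static}.

Several ingredients come from earlier work. The direct comparison with the
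ordinary differential equation at fixed $\eps$, and the Helmholtz
decomposition in Lemma~\ref{linear}, are due to Jerrard and Spirn
\cite{JSp2,JSp3}; in \cite{JSp3} they also replace topological sectors by
information on the Jacobian. The closest work on the dissipation is that of
Kurzke and Spirn \cite{KS} on the heat flow, which builds on Lin \cite{Lin}.
They test the local energy identity against $\dot a_i\cdot(x-a_i)$, use
equipartition of the energy, and point out that their method can be adapted
to mixed flows. Pairs of test functions with
$\nabla\varphi=\nabla^\perp\chi$ near the vortices, which account for our
parameter $p$, are used in \cite{Mi}. Modulated energies of the form
\eqref{mod} were introduced for such problems by Serfaty \cite{Se1}, see
also \cite{DS}, and truncating the logarithm is a standard device for
Coulomb systems \cite{Se2}. Our contribution is to merge the dynamical
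estimates into one inequality and to shorten the static part.

\section{An evolution formula for $u_\eps$}

\subsection{Notations}

We identify $\R$ with $\mathbb C$, write $z\cdot z'=\mathrm{Re}(z\bar z')$,
and abbreviate $u_\eps,k_\eps$ to $u,k$. Integrals without a domain are over
$\R$. We set $\nabla^\perp=(-\partial_2,\partial_1)$,
$\partial_Xu=X_1\partial_1u+X_2\partial_2u$ and
$\nabla u\otimes\nabla u=(\partial_mu\cdot\partial_nu)_{m,n}$. The current
$j(u)=\ii u\cdot\nabla u$ satisfies $\curl j(u)=2Ju$. The current of $u_a^*$ is
\[
j_a=\sum_id_i\frac{(x-a_i)^\perp}{|x-a_i|^2},\qquad
\dv j_a=0,\qquad \curl j_a=2\pi\sum_id_i\delta_{a_i}.
\]
For a vector field $v$, the modulated energy density is
\begin{equation}\label{mod}
e_\eps(u,v)=\tfrac12|\nabla u-\ii uv|^2+V(u)
=e_\eps(u)-v\cdot j(u)+\tfrac12|u|^2|v|^2 .
\end{equation}
Where $v=j(h)$ for a smooth map $h$ with $|h|=1$, it equals $e_\eps(u\bar h)$.

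\subsection{The energy in a moving frame}

\begin{prop}\label{evol}
Let $u$ solve \CGL{}, and let $\chi(t,x)$, $\varphi(t,x)$ be smooth and
supported in a fixed disc. Set $Y=\nabla^\perp\chi$ and
$X=\frac12(\nabla\varphi-Y)$. Then, for $t>0$,
\begin{multline}\label{evolution}
\frac d{dt}\Big[\Er(u)+\int\big(\chi Ju+k\varphi e_\eps(u)\big)\Big]
=-k\int|\dt u+\partial_Xu|^2-k^2\int\varphi|\dt u|^2\\
+k\int|\partial_Xu|^2+\int\big(\dt\chi\,Ju+k\,\dt\varphi\,e_\eps(u)\big)
+\int DY:\nabla u\otimes\nabla u .
\end{multline}
\end{prop}

\begin{proof}
Let $N$ be the right-hand side of \CGL{}. Every smooth map satisfies
\begin{gather*}
\dt e_\eps(u)=\dv(\dt u\cdot\nabla u)-N\cdot\dt u,\qquad
\dt Ju=\curl(\ii\dt u\cdot\nabla u),\\
N\cdot\nabla u=\dv\big(\nabla u\otimes\nabla u-e_\eps(u)\Id\big).
\end{gather*}
The equation gives $N\cdot\dt u=k|\dt u|^2$ and $\ii\dt u=N-k\dt u$. Since
$\dv Y=0$, we get
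\begin{align}
\int\varphi\,\dt e_\eps(u)&=-k\int\varphi|\dt u|^2
-\int\dt u\cdot\partial_{\nabla\varphi}u,\label{localenergy}\\
\int\chi\,\dt Ju&=\int DY:\nabla u\otimes\nabla u+k\int\dt u\cdot\partial_Yu.\notag
\end{align}
Combine these with \eqref{diss} and complete the square.
\end{proof}

For $u=u_a^*$, the last term of \eqref{evolution} is given by a classical
computation (compare \cite{BBH,CJ}).

\begin{lemma}\label{force}
If $Y$ is smooth, compactly supported, divergence-free and constant near
each $a_i$, then
$\int DY:j_a\otimes j_a=-\sum_iY(a_i)\cdot\nabla_{a_i}W(a)$.
\end{lemma}

\begin{proof}
The tensor $S=j_a\otimes j_a-\frac12|j_a|^2\Id$ is divergence-free away from
the $a_i$. Hence the integral equals
$-\sum_iY(a_i)\cdot\int_{\partial B(a_i,\rho)}S\nu$ for small $\rho$, where $\nu$ is
the outer normal of the disc. On this circle,
$j_a=d_i\nu^\perp/\rho+z_i+O(\rho)$ with
$z_i=\sum_{m\ne i}d_m(a_i-a_m)^\perp/|a_i-a_m|^2$. Therefore
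$S\nu=-\nu/(2\rho^2)+d_iz_i^\perp/\rho+O(1)$, and the flux tends to
$2\pi d_iz_i^\perp=\nabla_{a_i}W(a)$ as $\rho\to0$.
\end{proof}

\section{Some identities for the renormalized energy}\label{ren}

\subsection{Classical estimates}

Let
\[
\gamma=\lim_{s\to\infty}\Big(E_1\big(f(|x|)\tfrac x{|x|},B(s)\big)-\pi\log s\Big).
\]
This is the core constant of \cite{BBH}, because the radial vortex is
locally minimizing \cite{Mir,Sa}.

\begin{thm}\label{static}
Let $\Omega$ be a disc or an annulus, and let $u_\eps\in H^1(\Omega)$, where
$\eps\to0$ along a sequence.
\begin{enumerate}
\item[(a)] If $E_\eps(u_\eps,\Omega)=O(\leps)$, then along a subsequence
$Ju_\eps$ converges for $\|\cdot\|_\Omega$ to a finite sum
$\pi\sum n_m\delta_{x_m}$, with $x_m\in\Omega$, $n_m\in\mathbb Z$ and
$\pi\sum|n_m|\le\liminf E_\eps(u_\eps,\Omega)/\leps$.
\item[(b)] If $E_\eps(u_\eps,\Omega)\le K$ and $\eps\le\eps_0$, then
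$\|Ju_\eps\|_\Omega\le C\eps^\sigma$. The positive constants
$\eps_0,C,\sigma$ depend only on $K$ and $\Omega$.
\item[(c)] If $\Omega=B(\rho)$ and $Ju_\eps\to\pm\pi\delta_0$ for
$\|\cdot\|_\Omega$, then
$\liminf\big(E_\eps(u_\eps,\Omega)-\pi\log\frac\rho\eps\big)\ge\gamma$.
\end{enumerate}
\end{thm}

Parts (a) and (b) are due to Jerrard and Soner \cite{JSo}. Parts (b) and (c)
follow from Theorems 1.1 and 1.3 of \cite{JSp1}, which are also recalled in
\cite[Appendix B]{JSm}.

\subsection{Energy at infinity}

Fix $r>0$, $K>0$ and $R=2^{n_1}\ge1$. From now on, configurations are
assumed to lie in the compact set defined by
\begin{equation}\label{sep}
\text{the discs }B(a_i,2r)\text{ are disjoint and contained in }B(R).
\end{equation}
We consider maps $u\in[U_d]+H^1(\R)$ such that
\begin{equation}\label{H}
E_\eps(u,A_n)\le K\qquad\text{for all }n\ge n_1 .
\end{equation}
Constants $C$ may depend on $l,\delta,U_d,r,R,K$. The symbol $o(1)$ denotes
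a quantity that tends to zero with $\eps$, \emph{uniformly} in the maps,
configurations and times under consideration. By the Cauchy-Schwarz
inequality, \eqref{H} gives for $n\ge n_1$
\begin{equation}\label{annuli}
\int_{A_n}\big|1-|u|^2\big|\le C2^n\eps,\qquad
\int_{A_n}|u|^2\le C4^n,\qquad\int_{A_n}|j(u)|\le C2^n .
\end{equation}

\begin{lemma}\label{infinity}
Let $v_0=d\,x^\perp|x|^{-2}\mathbf 1_{\{|x|>R\}}$. If $u$ satisfies \eqref{H}, then
\[
\int e_\eps(u,v_0)=\Er(u)+\frac12\int_{B(R)}|\nabla U_d|^2+o(1).
\]
\end{lemma}

\begin{proof}
We first check that the left-hand side is finite. Write $u=U+w$ with
$U\in[U_d]$ and $w\in H^1$. Since $U$ is Lipschitz and $1-|U|^2\in L^2$, we
have $U=\rho e^{\ii\phi}U_d$ outside a large disc, with $\rho\ge\frac12$ and
$\phi$ single-valued. In that region
\[
\rho^2\big(2v_0\cdot\nabla\phi+|\nabla\phi|^2\big)
=\big(|\nabla U|^2-|\nabla U_d|^2\big)-|\nabla\rho|^2+(1-\rho^2)|v_0|^2\in L^1 .
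\]
As $v_0\cdot\nabla\phi$ has mean zero on circles, $\nabla\phi\in L^2$. So
$\nabla U-\ii Uv_0$ and $1-|U|^2$ are in $L^2$, and this remains true after
adding $w$ to $U$.

For $|x|>R$, formula \eqref{mod} reads
\[
e_\eps(u)-\tfrac12|\nabla U_d|^2
=e_\eps(u,v_0)+v_0\cdot(j(u)-v_0)+\tfrac12(1-|u|^2)|v_0|^2 .
\]
The last term contributes $O(\eps)$ by \eqref{annuli}. It remains to sum the
numbers $c_n=\int_{A_n}v_0\cdot(j(u)-v_0)$ over $n\ge n_1$. From
$j(u)-v_0=\ii u\cdot(\nabla u-\ii uv_0)-(1-|u|^2)v_0$ and \eqref{annuli} we
get $c_n^2\le C\int_{A_n}e_\eps(u,v_0)$, so $c_n\to0$ as $n\to\infty$. Next,
$\zeta_n=\big(\log2-\big|\log(2^{-n-1}|x|)\big|\big)_+$ vanishes outside
$A_n\cup A_{n+1}$, and $\int_{A_n}|v_0|^2$ does not depend on $n$. Hence
\[
c_n-c_{n+1}=d\int\nabla^\perp\zeta_n\cdot j(u)=-2d\int\zeta_n\,Ju .
\]
Theorem~\ref{static}(b), applied to $u(2^n\cdot)$ on $\{1<|x|<4\}$ with
parameter $2^{-n}\eps$, bounds this by $C(2^{-n}\eps)^\sigma$. Therefore
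$|c_n|\le C(2^{-n}\eps)^\sigma$ and $\sum|c_n|=o(1)$.
\end{proof}

\subsection{The excess energy as a modulated energy}

Define the excess energy $\Sigma=\Er(u)-\Er(u^*_{\eps,a})$ and the
truncated current
\[
v_a=\sum_id_i\frac{(x-a_i)^\perp}{|x-a_i|^2}\mathbf 1_{\{|x-a_i|>r\}} .
\]
Then $v_a=v_0+\nabla^\perp g_a$, where
\[
g_a=\sum_id_i\log\max(|x-a_i|,r)-d\log\max(|x|,R).
\]
For a Lipschitz function $g$, set
$[g]=\big\|(1+|x|)|g|+(1+|x|)^2|\nabla g|\big\|_\infty$. Note that $[g_a]\le C$.
Let $g^L=g\,\eta(\cdot/L)$, where $\eta\in C_c^\infty(B(2))$ equals $1$ on
$B(1)$. By \eqref{annuli}, for $L\ge R$,
\begin{equation}\label{tail}
\int|\nabla(g-g^L)|\,|j(u)-j_a|
\le C[g]\int_{|x|>L}\frac{|j(u)|+|j_a|}{|x|^2}\le\frac{C[g]}L .
\end{equation}

\begin{lemma}\label{split}
There is a constant $\kappa_\eps=\pi l\leps+O(1)$, independent of $a$, such that
\begin{equation}\label{expansion}
\Er(u^*_{\eps,a})=\kappa_\eps+W(a)+o(1).
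\end{equation}
If $u$ satisfies \eqref{H} and $\Sigma\le K$, then
\begin{gather}
E_\eps(u,B(R))\le\pi l\leps+C,\qquad\|1-|u|^2\|_{L^2(\R)}=o(1),\label{bounds}\\
\int e_\eps(u,v_a)=l\Big(\pi\log\frac r\eps+\gamma\Big)+\Sigma
-\int\nabla^\perp g_a\cdot(j(u)-j_a)+o(1).\label{splitting}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{mod},
\[
e_\eps(u,v_a)-e_\eps(u,v_0)
=-\nabla^\perp g_a\cdot j(u)+\tfrac12|u|^2\,\nabla^\perp g_a\cdot(v_a+v_0).
\]
The function $g_a$ is harmonic in $B(a_i,r)$ and has mean zero on
$\partial B(R)$. The curls of $v_a$ and $v_0$ are uniformly distributed on
the circles $\partial B(a_i,r)$ and $\partial B(R)$. Integrating by parts,
we get $\int\nabla^\perp g_a\cdot v_0=0$ and
\[
\int\nabla^\perp g_a\cdot v_a=\int\nabla^\perp g_a\cdot j_a
=-2\pi\sum_id_ig_a(a_i)=2\big(W(a)-\pi l\log r+\pi d^2\log R\big).
\]
Let $c=\frac12\int_{B(1)}|\nabla U_d|^2$. With Lemma~\ref{infinity}, we
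conclude that
\begin{equation}\label{general}
\int e_\eps(u,v_a)=\Er(u)+c-W(a)+\pi l\log r
-\int\nabla^\perp g_a\cdot(j(u)-j_a)+o(1)
\end{equation}
whenever \eqref{H} holds and $\|1-|u|^2\|_{L^2}=o(1)$.

This applies to $u=u^*_{\eps,a}$, possibly with another value of $K$. For
this map $j(u)=|u|^2j_a$, so the last integral is $o(1)$. Outside the discs
$B(a_i,r)$ we have $e_\eps(u,v_a)=e_\eps(|u|)$, whose integral is $o(1)$. In
$B(a_i,r)$ we have $v_a=j(h_i)$, where
\begin{equation}\label{hi}
h_i=\prod_{m\ne i}\Big(\frac{x-a_m}{|x-a_m|}\Big)^{d_m},
\end{equation}
and $u\bar h_i$ is a radial vortex times a factor that is $1+O(\eps^2)$ in
$C^1$. So the left-hand side of \eqref{general} is
$l(\pi\log\frac r\eps+\gamma)+o(1)$. This proves \eqref{expansion} with
$\kappa_\eps=l(\pi\leps+\gamma)-c$.

Now let $u$ satisfy \eqref{H} and $\Sigma\le K$. Lemma~\ref{infinity} and
\eqref{expansion} give $\int e_\eps(u,v_0)\le\pi l\leps+C$, which implies
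\eqref{bounds}. Then \eqref{splitting} follows from \eqref{general} and
\eqref{expansion}.
\end{proof}

\section{Coercivity}\label{coer}

We call a pair $(u,a)$ \emph{admissible} if \eqref{sep} and \eqref{H} hold,
$\Sigma\le K$, and
\begin{equation}\label{tent}
d_i\int\Big(\frac r2-|x-a_i|\Big)_+Ju\ \ge\ r\qquad\text{for }i=1,\dots,l .
\end{equation}
If $Ju$ is replaced by $\pi\sum d_m\delta_{a_m}$, the left-hand side equals
$\pi r/2>r$. Fix $\Theta\in C_c^\infty(B(2r),\R)$ with $\Theta(x)=x$ on
$B(r)$. The distance between $u$ and $u_a^*$ is measured by
\[
y_i=\frac{d_i}\pi\int\Theta(x-a_i)\,Ju,\qquad
Q=E_\eps\Big(u\overline{u_a^*},\ \R\setminus\bigcup_iB(a_i,r)\Big).
\]
We write $|y|=\sum|y_i|$ and $b_i=a_i+y_i$.

\begin{prop}\label{coercivity}
The following hold uniformly over admissible pairs.
\begin{enumerate}
\item[(i)] We have $|y_i|\le r/2+o(1)$. For each fixed $L$, the three quantities
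\[
Ju-\pi\sum_id_i\delta_{b_i},\qquad
\frac{e_\eps(u)}{\leps}-\pi\sum_i\delta_{b_i},\qquad
\frac{\nabla u\otimes\nabla u}{\leps}-\pi\sum_i\delta_{b_i}\Id
\]
are $o(1)$ for the norm $\|\cdot\|_{B(L)}$.
\item[(ii)] If $[g]<\infty$, then
$\big|\int\nabla^\perp g\cdot(j(u)-j_a)\big|\le C[g]\,(|y|+o(1))$.
\item[(iii)] There is a constant $C_0$ such that $Q\le\Sigma+C_0|y|+o(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to argue along a sequence of admissible pairs with $\eps\to0$,
and we may extract subsequences freely. In particular we assume $a\to\bar a$.

(i) By \eqref{bounds} and \eqref{H}, $E_\eps(u,B(L))\le\pi l\leps+C_L$ for
every $L$. By Theorem~\ref{static}(a), we may assume that $Ju$ converges on
every disc to a sum of at most $l$ masses $\pm\pi\delta_x$. By \eqref{tent},
each disc $B(\bar a_i,r/2)$ contains one of sign $d_i$. So the limit is
$\pi\sum d_i\delta_{\bar b_i}$ with $|\bar b_i-\bar a_i|<r/2$, and
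$b_i\to\bar b_i$ by the definition of $y_i$.

We may also assume that $\nabla u\otimes\nabla u/\leps$ and $V(u)/\leps$
converge weakly as measures, hence for each norm $\|\cdot\|_{B(L)}$. The
limit of $e_\eps(u)/\leps$ has total mass at most $\pi l$. It has mass at
least $\pi$ at each $\bar b_i$, by Theorem~\ref{static}(a) on small discs.
Hence it equals $\pi\sum\delta_{\bar b_i}$. The two limits above are
therefore $\sum M_i\delta_{\bar b_i}$ and $\sum m_i\delta_{\bar b_i}$, with
$M_i$ symmetric and $\frac12\tr M_i+m_i=\pi$. Now apply
Theorem~\ref{static}(a) on a small disc to $x\mapsto u(\bar b_i+Px)$, where
$P$ is a matrix with $\det P>0$. This gives
\[
\tfrac12\tr(P^TM_iP)+m_i\ge\pi\det P ,
\]
with equality at $P=\Id$. Differentiating there yields $M_i=\pi\Id$. (This
equipartition property is known from \cite{SS}.)

(ii) The Lipschitz constant of $g^L$ is at most $C[g]$, and for fixed $L$
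part (i) gives
\[
\int\nabla^\perp g^L\cdot(j(u)-j_a)
=-2\pi\sum_id_i\big(g^L(b_i)-g^L(a_i)\big)+[g]\,o(1).
\]
We conclude with \eqref{tail}, since $L$ is arbitrary.

(iii) By \eqref{splitting} and (ii),
\[
Q+\sum_iE_\eps\big(u\bar h_i,B(a_i,r)\big)=\int e_\eps(u,v_a)
\le l\Big(\pi\log\frac r\eps+\gamma\Big)+\Sigma+C|y|+o(1),
\]
with $h_i$ as in \eqref{hi}. In $B(a_i,r)$ we have
$J(u\bar h_i)-Ju=\frac12\curl\big((1-|u|^2)v_a\big)$, which tends to zero by
\eqref{bounds}. So Theorem~\ref{static}(c) applies to $u\bar h_i$ on
$B(\bar b_i,\rho)$ for every $\rho<r-|\bar b_i-\bar a_i|$. Since
$\log(1-s)\ge-2s$ on $[0,\frac12]$, it gives
\[
E_\eps\big(u\bar h_i,B(a_i,r)\big)
\ge\pi\log\frac r\eps+\gamma-\frac{2\pi}r|y_i|-o(1).
\]
Subtracting these lower bounds proves (iii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Fix $T<T^*$. Constants may now depend on $T$ and on the trajectory $a$. Let
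$n_0,K_0$ be associated with the initial data. Choose $r$ and $n_1\ge n_0$
so that $a(t)$ satisfies \eqref{sep} on $[0,T]$ and
$B(a_i^0,2r)\subset B(2^{n_0})$. We write $\Sigma(t)$, $Q(t)$, $y(t)$ for the
quantities attached to $(u(t),a(t))$. By \eqref{diss}, \eqref{expansion} and
\eqref{W3},
\begin{equation}\label{balance}
\Sigma(t)+k\int_0^t\!\!\int|\dt u|^2=W(a^0)-W(a(t))+o(1).
\end{equation}
On $A_n$ with $n\ge n_1$ we have
$e_\eps(u)\le2e_\eps(u\overline{u_a^*})+|u|^2|j_a|^2$ and $|j_a|\le C2^{-n}$.
So there is $K_1$, depending only on $l,r,R$, such that
\begin{equation}\label{improve}
Q\le1\quad\Longrightarrow\quad E_\eps(u,A_n)\le K_1\ \text{ for all }n\ge n_1 .
\end{equation}
Take $K$ larger than $K_0$, $K_1$ and $1+\max_{[0,T]}\big(W(a^0)-W(a(t))\big)$.

For small $\eps$, we have $\Sigma\le K$ on $[0,T]$, and $(u(0),a(0))$ is
admissible by \eqref{W1} and \eqref{W2}. Moreover $y(0)=o(1)$. The left-hand
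side of \eqref{tent} and $\sup_{n\ge n_1}E_\eps(u(t),A_n)$ are continuous in
time, because $u-u(0)\in C^0(\mathbb R_+,H^1)$. Let $[0,\tau_\eps]$ be the
largest such subinterval of $[0,T]$ on which $(u(t),a(t))$ is admissible. On
it, $\Sigma\ge-C$ by Proposition~\ref{coercivity}, so \eqref{balance} gives
\begin{equation}\label{kinetic}
k\int_0^{\tau_\eps}\!\!\int|\dt u|^2\le C .
\end{equation}

We first dispose of the terms that are linear in $\xi=j(u)-j_{a(t)}$.

\begin{lemma}\label{linear}
Let $Z(t,x)$ be a smooth vector field supported in $[0,T]\times\overline{B(R)}$.
Then, for $t\le\tau_\eps$,
\[
\Big|\int_0^t\!\!\int Z\cdot\xi\,\Big|\le C_Z\int_0^t|y|+o(1).
\]
\end{lemma}

\begin{proof}
Write $Z=\nabla q+\nabla^\perp g$, where $q$ and $g$ are the convolutions of
$\dv Z$ and $\curl Z$ with $\frac1{2\pi}\log|x|$. These functions are smooth,
and $[q]+[g]\le C_Z$ on $[0,T]$. The contribution of $g$ is bounded by
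Proposition~\ref{coercivity}(ii). As for $q$, the equation gives
\[
\dv\xi=\ii u\cdot\Delta u=k\,\ii u\cdot\dt u-\tfrac12\dt(1-|u|^2).
\]
Hence, for fixed $L$,
\[
\int_0^t\!\!\int\nabla q^L\cdot\xi
=-k\int_0^t\!\!\int q^L\,\ii u\cdot\dt u
+\frac12\int_0^t\!\!\int q^L\,\dt(1-|u|^2).
\]
The first term is $O(\sqrt k)$ by \eqref{kinetic} and \eqref{bounds}. The
second is $o(1)$ by \eqref{bounds}, after an integration by parts in time.
We conclude with \eqref{tail}, since $L$ is arbitrary.
\end{proof}

The next inequality is the heart of the proof.

\begin{prop}\label{key}
Let $M>0$. Uniformly in $t\le\tau_\eps$ and in $p_1,\dots,p_l\in\R$ with
$|p_i|\le M$,
\begin{equation}\label{ineq}
\Sigma(t)+\pi\sum_i\big(d_ip_i+\delta p_i^\perp+2\delta\dot a_i(t)\big)\cdot y_i(t)
\le C_M\int_0^t(Q+|y|)+o(1).
\end{equation}
\end{prop}

\begin{proof}
We apply Proposition~\ref{evol} with
\[
\chi=\sum_ip_i\cdot\Theta(x-a_i(t)),\qquad
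\varphi=\sum_i\big(p_i^\perp+2\dot a_i(t)\big)\cdot\Theta(x-a_i(t)).
\]
On $B(a_i(t),r)$ we have $Y=p_i^\perp$, $X=\dot a_i$ and
\[
\dt\chi=-p_i\cdot\dot a_i,\qquad
\dt\varphi=-(p_i^\perp+2\dot a_i)\cdot\dot a_i+2\ddot a_i\cdot(x-a_i).
\]
Let $F(t)$ be the left-hand side of \eqref{ineq}; then $F(0)=o(1)$. By
\eqref{expansion} and Proposition~\ref{coercivity}(i), the bracket in
\eqref{evolution} equals $F(t)+W(a(t))+\kappa_\eps+o(1)$.

We now go through the right-hand side of \eqref{evolution}. The first term
is nonpositive. The time integral of the second is $O(k)$ by
\eqref{kinetic}. By Proposition~\ref{coercivity}(i), the next two add up to
\begin{equation}\label{core}
\pi\sum_i\Big(\delta|\dot a_i|^2-d_ip_i\cdot\dot a_i
-\delta(p_i^\perp+2\dot a_i)\cdot\dot a_i\Big)+O(|y|)+o(1).
\end{equation}
In the last term, $DY$ vanishes on the discs $B(a_i,r)$. Outside them, with
$w=u\overline{u_a^*}$, we have
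\[
\nabla u\otimes\nabla u=j_a\otimes j_a+j_a\otimes\xi+\xi\otimes j_a
+\nabla w\otimes\nabla w+(1-|u|^2)\,j_a\otimes j_a .
\]
By Lemma~\ref{force} and \eqref{bounds}, the last term of \eqref{evolution}
is therefore
\begin{equation}\label{stress}
-\sum_ip_i^\perp\cdot\nabla_{a_i}W+\int Z\cdot\xi+O(Q)+o(1),
\qquad Z=(DY+DY^T)j_a .
\end{equation}
The field $Z$ is smooth, supported in $\overline{B(R)}$ and linear in $p$, so
Lemma~\ref{linear} applies uniformly in $p$. By \eqref{ode}, the explicit
sums in \eqref{core} and \eqref{stress} add up to
\[
-\sum_i\Big(\pi\delta|\dot a_i|^2
+p_i^\perp\cdot\big(\pi\delta\dot a_i+\pi d_i\dot a_i^\perp+\nabla_{a_i}W\big)\Big)
=-\pi\delta\sum_i|\dot a_i|^2=\frac d{dt}W(a(t)).
\]
When we integrate \eqref{evolution} over $[0,t]$, the terms containing $W$
cancel and \eqref{ineq} remains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} completed]
Given $\eps$ and $t\le\tau_\eps$, define $p_i$ by
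\[
\pi\big((d_i+\ii\delta)p_i+2\delta\dot a_i(t)\big)=(C_0+1)\frac{y_i(t)}{|y_i(t)|},
\]
with $p_i=0$ if $y_i(t)=0$. These vectors are bounded independently of
$\eps$ and $t$. Propositions~\ref{coercivity}(iii) and~\ref{key} give
\[
Q(t)+|y(t)|\le\Sigma(t)+(C_0+1)|y(t)|+o(1)\le C\int_0^t(Q+|y|)+o(1).
\]
By Gronwall's lemma, $Q+|y|=o(1)$ on $[0,\tau_\eps]$. The same two
inequalities then give $\Sigma=o(1)$, and Proposition~\ref{coercivity}(i) gives
\[
\Big\|Ju(t)-\pi\sum_id_i\delta_{a_i(t)}\Big\|_{B(L)}=o(1)\qquad\text{for every }L .
\]
In view of \eqref{improve}, both \eqref{H} and \eqref{tent} hold with room
to spare at time $\tau_\eps$ as soon as $\eps$ is smaller than some $\eps_0$.
By continuity, $\tau_\eps=T$. Thus \eqref{W1} and \eqref{W3} hold uniformly
on $[0,T]$, and so does \eqref{W2} for $\eps<\eps_0$. The Appendix supplies
\eqref{W2} for $\eps_0\le\eps<1$. Hence $(u_\eps(t))$ is well-prepared, with
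radius $4R$, for every $t\le T$. Since $T<T^*$ was arbitrary, the theorem is
proved.
\end{proof}

\section*{Appendix}

Condition \eqref{W2} formally involves every $\eps\in(0,1)$. The range
$\eps_0\le\eps<1$ has no bearing on the asymptotics, but we treat it for
completeness. Constants may depend on $\eps_0$.

Let $\beta=(k+\ii)^{-1}$ and $\lambda=\mathrm{Re}\,\beta\le\frac12$. Since
$k$ is bounded from below, $|\beta|+1/k\le C\lambda$. Let
$D=B(4R)\setminus B(2R)$, and let $\theta\in C_c^\infty(\{R<|x|<8R\},[0,1])$
equal $1$ on $D$. The equation and Young's inequality give
\[
\frac d{dt}\int\theta^4|u|^2+\lambda\int\theta^4|\nabla u|^2
\le\lambda\int\big(C\theta^2|u|^2-2\theta^4|u|^4\big)\le C .
\]
With \eqref{W2} at $t=0$, this shows that $k^{-1}\int_0^T\int_D|\nabla u|^2\le C$.

For $n\ge n_1+2$, let $\phi=\psi\,e^{-\dist(\cdot,A_n)}$, where $\psi$ is a
fixed smooth cutoff equal to $0$ on $B(2R)$ and to $1$ outside $B(4R)$. Then
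$|\nabla\phi|\le\phi+C\mathbf 1_D$. Formula \eqref{localenergy} extends to
the exponentially decaying function $\varphi=\phi^2$, and yields
\[
\frac d{dt}\int\phi^2e_\eps(u)\le\frac1k\int|\nabla\phi|^2|\nabla u|^2
\le C\int\phi^2e_\eps(u)+\frac Ck\int_D|\nabla u|^2 .
\]
Initially $\int\phi^2e_\eps(u)\le K_0\sum_{m\ge n_1}e^{-2\dist(A_m,A_n)}\le C$.
By Gronwall's lemma, $E_\eps(u(t),A_n)\le C$ for all $t\le T$,
$n\ge n_1+2$ and $\eps_0\le\eps<1$.

\end{document}
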